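# A coordinatewise proof of the uniform Bahadur representation for partitioning-based M-estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the uniform Bahadur representation of Cattaneo, Feng and Shigida for M-estimators built on locally supported bases. One argument covers convex and non-convex losses, non-smooth scores, link functions, derivatives, and uniformity in the loss index. It also reduces the logarithmic factor in the remainder. For convex losses, it removes the hypothesis that the estimator is consistent.

## 1. Introduction

Let $z_i=(x_i,y_i)$, $i\le n$, be i.i.d., with $x_i$ in a compact set $\mathcal X\subset\mathbb R^d$. Let $p=(p_1,\dots,p_K)^\top$ be a locally supported basis with mesh size $h\to0$ and approximation order $m$, such as B-splines. Given a loss $\rho$ indexed by $q\in\mathcal Q$ and an inverse link $\eta$, the target $\mu_q$ is estimated by
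$$
\hat\mu_q=p^\top\hat\beta_q,\qquad \hat\beta_q\in\operatorname*{argmin}_{b\in\mathcal B}\sum_{i=1}^n\rho\big(y_i,\eta(p(x_i)^\top b);q\big).
$$

### Previous results

The best known general result is Theorem 1 of Cattaneo, Feng and Shigida [CFS]. Assuming sup-norm consistency, it gives an explicit linear term $\mathsf L^{(v)}$ such that
$$
\sup_{q,x}\big|\hat\mu_q^{(v)}(x)-\mu_q^{(v)}(x)-\mathsf L^{(v)}(x,q)\big|
=O_P\Big(h^{-|v|}\Big[\Big(\frac{\log^d n}{nh^d}\Big)^{\frac{1+\gamma}2}\log n+h^m\Big]\Big).\tag{1}
$$
Here $v$ is a derivative multi-index. The exponent is $\gamma=\alpha$ if the derivative of the loss is $\alpha$-Hölder, and $\gamma=\min(\alpha,1/2)$ if it may also jump. The convergence rates and Gaussian approximations in [CFS] take (1) as their input.

For series quantile regression, Belloni et al. [BCCF] had obtained a remainder larger by a factor $h^{-d/2}$, up to logarithms. Chao, Volgushev and Cheng [CVC] had treated local linear functionals. Kong, Linton and Xia [KLX] obtained the remainder $(\log n/(nh^d))^{3/4}$ for local polynomials, where each optimization has fixed dimension. Luo and Zhou [LZ] treat sieve M-estimators for time series.

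The proof in [CFS] perturbs the estimator along a row of the inverse empirical Gram matrix, truncated to $O(\log^d n)$ coordinates. This requires concentration of that matrix, entrywise decay of its inverse, an empirical process indexed by three vectors, bounds on four further error terms, and dyadic peeling. A second version of the argument handles non-convex losses.

### What is new

We perturb one coordinate at a time. Each coordinate of the score involves only boundedly many coefficients, so a finite-dimensional estimate linearizes the score in $\ell^\infty$. We invert the *population* Gram matrix afterwards. The result is a single inequality, (8) below. Used at a fixed radius, it gives the convergence rate. Used again at that rate, it gives the representation. None of the steps listed in the preceding paragraph is needed.

This yields the following.

1. **Theorem 1 of [CFS] in full**, including the more general version in its supplement. The supplement's extra entropy assumption for non-convex losses is not needed.
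2. **A smaller remainder.** Under the assumptions of the main text of [CFS], the bracket in (1) becomes $(\log n/(nh^d))^{(1+\gamma)/2}+h^m$.
3. **Consistency for convex losses.** With sub-Gaussian scores, $K\log^2 n=O(n)$ suffices, for every local basis and all $m,d$.

The proof is in Section 3, and Section 4 checks that the hypotheses of [CFS] imply ours. Section 5 proves item 3, which is not needed for (1). No result of [CFS] is used.

The ingredients are classical. Linearizing a non-smooth score goes back to Huber [H], and coordinatewise optimality conditions appear in fixed dimension in Ruppert and Carroll [RC]. Lemma 1 is a form of the band-matrix argument of Demko, Moss and Smith [DMS].

## 2. Statement

Write $P$ for the law of $z=(x,y)$, $P_n$ for the empirical measure, and $|\cdot|_s$ for the $\ell^s$ norm. The set $\mathcal Q$ is a compact subset of a Euclidean space. Constants $c,C>0$ do not depend on $n,k,q,b,x$, and all statements are for large $n$. The functions $\rho,\psi,\mu,p$ are Borel, and the probability space is complete, so their suprema over compact parameter sets are measurable. Statements about $\hat\beta_q$ are in outer probability if necessary.

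Let $\psi(y,\cdot\,;q)$ be an a.e. derivative of $\rho(y,\cdot\,;q)$. Put
$$
g_q(y,\theta)=\psi(y,\eta(\theta);q),\qquad \psi_q(z)=g_q(y,\mu_q(x)),\qquad \psi_{b,q}(z)=g_q(y,p(x)^\top b),
$$
$$
D(b,q)=\sup_x|p(x)^\top b-\mu_q(x)|,\qquad T_t=\{(b,q):D(b,q)\le t\}.
$$

Given a number $V\ge1$ and a function $G\ge1$, call a class of functions *of type $(V,G)$* if its members are bounded in absolute value by $CG$ and, almost surely, for each $u\in(0,1]$ it is covered by $(e/u)^{CV}$ balls of radius $u\|G\|_{L^2(P_n)}$ in $L^2(P_n)$. The usual uniform entropy bound implies this.

**(A) Basis.** Each $p_k$ vanishes outside a set $H_k\subset\mathcal X$ with $\operatorname{diam}H_k\le Ch$ and $P(x\in H_k)\le Ch^d$. For $R\ge1$, a ball of radius $Rh$ meets $H_k$ for at most $CR^d$ indices $k$. For all $a\in\mathbb R^K$,
$$
h^da_k^2\le C\,P\big[1_{H_k}(p^\top a)^2\big].\tag{2}
$$
There are vectors $\beta_q$ such that, for $u\in\{0,v\}$,
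$$
\sup_x|p^{(u)}(x)|_1\le Ch^{-|u|},\qquad \sup_x|p^{(u)}(x)^\top\beta_q-\mu_q^{(u)}(x)|\le Ch^{m-|u|}.
$$

**(B) Loss.** The link $\eta$ is $C^2$ and strictly monotone, and $\rho(y,\cdot\,;q)$ is locally absolutely continuous. The target $\mu_q(x)$ is bounded and is Lipschitz in $q$, uniformly in $x$. There are fixed $r,\gamma\in(0,1]$ and weights $w_q(x)\in[c,C]$ such that, for $\theta=\mu_q(x)+s$ with $|s|\le r$,
$$
|g_q(y,\theta)-\psi_q(z)|\le C,\qquad E\big[(g_q(y,\theta)-\psi_q(z))^2\mid x\big]\le C|s|^{2\gamma},\tag{3}
$$
$$
\big|E[g_q(y,\theta)\mid x]\,\eta'(\theta)-w_q(x)s\big|\le Cs^2.\tag{4}
$$

**(C) Entropy.** The class $\{\psi_q:q\in\mathcal Q\}$ is of type $(1,\bar\psi)$, where $E[\bar\psi^2\mid x]\le C$. For some $V=V_n\ge1$ and each $k$, the class $\{p_k(\psi_{b,q}-\psi_q):(b,q)\in T_r\}$ is of type $(V,1)$.

**(D) Rates.** We have
$$
\varepsilon:=\sqrt{\frac{V\log n}{nh^d}}\to0,\qquad E\max_{i\le n}\bar\psi(z_i)^2\le\frac{Cnh^d}{\log n}.
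$$

Define the normalized objective, Gram matrix and noise vector by
$$
F_q(b)=h^{-d}P_n\,\rho(y,\eta(p^\top b);q),\qquad A_q=h^{-d}P[pp^\top w_q],\qquad Z_q=h^{-d}P_n[p\,\psi_q\,\eta'(\mu_q)].
$$

**Theorem 1.** *Assume (A)–(D). Suppose that $\sup_q|\hat\beta_q-\beta_q|_\infty=o_P(1)$ and that, with probability tending to one, $\hat\beta_q$ is a local minimizer of $F_q$ for every $q$. Then*
$$
\sup_{q,x}\big|\hat\mu_q^{(v)}(x)-\mu_q^{(v)}(x)+p^{(v)}(x)^\top A_q^{-1}Z_q\big|
=O_P\big(h^{-|v|}(\varepsilon^{1+\gamma}+h^m)\big).
$$

## 3. Proof

### Preliminaries

By (A), $K\le Ch^{-d}\le Cn$ and $P|p_k|\le Ch^d$. On $H_k$, the function $p^\top b$ depends only on the coordinates of $b$ in
$$
J_k=\{j:H_j\cap H_k\ne\emptyset\},\qquad |J_k|\le C.
$$
By (2), $|a|_\infty\le C\sup_x|p(x)^\top a|$. Hence $|\beta_q|_\infty\le C$, and
$$
D(b,q)\le C\big(|b-\beta_q|_\infty+h^m\big),\qquad |b-\beta_q|_\infty\le C\big(D(b,q)+h^m\big).\tag{5}
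$$
The function $D$ is continuous, so the sets $T_t$ are compact.

Sums of two classes of type $(V,G)$ are again of that type. Call a uniformly bounded family of functions *regular* if it is indexed by a subset of $[-C,C]^l$, with $l\le C$, and is Hölder in the index for the sup norm, with fixed exponent and constant. A grid gives it sup-norm $u$-nets of size $(e/u)^C$. Thus a regular family is of type $(1,1)$, and multiplying a class by a regular family preserves its type.

We use one standard maximal inequality; compare [CCK, Corollary 5.1]. The appendix proves the form stated here.

> Suppose $|f|\le\Phi$ and $Pf^2\le\sigma^2$ for all $f\in\mathcal F$. Suppose that $\mathcal F$ is almost surely covered by $e^L$ balls of radius $\|\Phi\|_{L^2(P_n)}/n$ in $L^2(P_n)$, where $L\ge1$ is nonrandom. Then
> $$
> E\sup_{f\in\mathcal F}|(P_n-P)f|\le C\sigma\sqrt{\frac Ln}+C\Big(E\max_{i\le n}\Phi(z_i)^2\Big)^{1/2}\frac Ln.\tag{6}
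> $$

### Two lemmas

**Lemma 1.** *For all $a$ and $q$, $|A_q^{-1}a|_\infty\le C|a|_\infty$.*

*Proof.* Summing (2) over $k$ and using the bounded overlap of the $H_k$ gives $a^\top A_qa\ge c_1|a|_2^2$. The inequality $(p^\top a)^2\le|p|_1\sum_k|p_k|a_k^2$ gives $a^\top A_qa\le C_1|a|_2^2$. So $B=I-A_q/C_1$ has spectral norm at most $\vartheta=1-c_1/C_1<1$.

The entry $B_{kj}$ vanishes unless $H_k$ meets $H_j$. Hence $(B^l)_{kj}$ vanishes unless $H_j$ lies within distance $C(l+1)h$ of a fixed point of $H_k$. Each row of $B^l$ therefore has at most $C(l+1)^d$ nonzero entries. By Cauchy–Schwarz, its $\ell^1$ norm is at most $C(l+1)^{d/2}\vartheta^l$. Now sum the series $A_q^{-1}=C_1^{-1}\sum_{l\ge0}B^l$. ∎

Define the score $S_q(b)=h^{-d}P_n[p\,\psi_{b,q}\,\eta'(p^\top b)]$, and put
$$
\zeta=\sup_q|Z_q|_\infty,\qquad \xi(t)=\sup_{(b,q)\in T_t}\big|S_q(b)-ES_q(b)-Z_q\big|_\infty.
$$

**Lemma 2.** *We have $E\zeta\le C\varepsilon$, and $E\xi(t)\le C\varepsilon t^\gamma$ for $\varepsilon\le t\le r$.*

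*Proof.* By (4) with $s=0$, $EZ_q=0$. The $k$th coordinates of $Z_q$ and of $S_q(b)-ES_q(b)-Z_q$ are therefore $h^{-d}(P_n-P)f_0$ and $h^{-d}(P_n-P)(f_1+f_2)$, with $f_0,f_1,f_2$ as in the table. The bounds shown hold on $T_t$.

| Function | Envelope $\Phi$ | Bound on $Pf^2$ | Type, for fixed $k$ |
|---|---|---|---|
| $f_0=p_k\psi_q\,\eta'(\mu_q)$ | $C\bar\psi$ | $Ch^d$ | $(1,\bar\psi)$ |
| $f_1=p_k\psi_q\,[\eta'(p^\top b)-\eta'(\mu_q)]$ | $Ct\bar\psi$ | $Ct^2h^d$ | $(1,\bar\psi)$ |
| $f_2=p_k(\psi_{b,q}-\psi_q)\,\eta'(p^\top b)$ | $C$ | $Ct^{2\gamma}h^d$ | $(V,1)$ |

The envelopes and second moments follow from (3), (C), and the local Lipschitz continuity of $\eta'$. The types follow from (C), because $\eta'(\mu_q)$ and $1_{H_k}\eta'(p^\top b)$ are regular families, indexed by $q$ and by $(b_j)_{j\in J_k}$.

Take $u=n^{-2}$ in the definition of type, and take the union over the $K\le Cn$ values of $k$. Since $t\ge\varepsilon\ge1/n$, inequality (6) applies with $L=C\log n$ to $f_0$ and $f_1$, and with $L=CV\log n$ to $f_2$. After multiplication by $h^{-d}$ and use of (D), the three bounds are
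$$
C\varepsilon,\qquad C\varepsilon t,\qquad C(\varepsilon t^\gamma+\varepsilon^2).
$$
Finally, $\varepsilon\le t\le t^\gamma$. ∎

### Proof of Theorem 1

**Step 1: the basic inequality.** Apply (4) with $s=p(x)^\top b-\mu_q(x)=p(x)^\top(b-\beta_q)+O(h^m)$. Multiplying by $h^{-d}p_k$ and integrating shows that each coordinate of $ES_q(b)-A_q(b-\beta_q)$ is $O(D(b,q)^2+h^m)$. Hence, for $(b,q)\in T_t$ with $t\le r$,
$$
\big|S_q(b)-A_q(b-\beta_q)-Z_q\big|_\infty\le C\big(D(b,q)^2+h^m\big)+\xi(t).\tag{7}
$$

Fix the sample. Let $b$ be a local minimizer of $F_q$ with $D(b,q)<t$, and put $a=A_q(b-\beta_q)+Z_q$. Let $e_k$ be the $k$th unit vector. Since $\rho$ is locally absolutely continuous and $\eta$ is monotone and $C^1$, change of variables gives
$$
0\le F_q(b+se_k)-F_q(b)=\int_0^s\big[S_q(b+ue_k)\big]_k\,du
$$
for all small $s$ of either sign.

By (7) and the continuity of $D$, the integrand differs from $a_k$ by at most the right side of (7) plus a term that vanishes as $s\to0$. Give $s$ the sign opposite to that of $a_k$, divide by $|s|$, and let $s\to0$. This shows that $|a_k|$ is at most the right side of (7). Since $k$ was arbitrary, Lemma 1 gives
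$$
\boxed{\ \big|b-\beta_q+A_q^{-1}Z_q\big|_\infty\le C\big(D(b,q)^2+h^m+\xi(t)\big)\ }\tag{8}
$$
for every $q$ and every local minimizer $b$ of $F_q$ with $D(b,q)<t\le r$.

**Step 2: the convergence rate.** Take $t=r$. By (5), (8) and Lemma 1, such a minimizer satisfies
$$
D(b,q)\le C_0\big(D(b,q)^2+h^m+\zeta+\xi(r)\big).
$$
Put $c_0=\min\{r/2,\,1/(2C_0)\}$ and $U=2C_0(h^m+\zeta+\xi(r))$. Absorbing the quadratic term, we find that every local minimizer satisfies
$$
D(b,q)\le c_0\quad\Longrightarrow\quad D(b,q)\le U.\tag{9}
$$
By consistency and (5), $\sup_qD(\hat\beta_q,q)\le U$ with probability tending to one. By Lemma 2, $EU\le C(\varepsilon+h^m)$.

**Step 3: the remainder.** Fix $\Lambda\ge1$ and take $t=\Lambda(\varepsilon+h^m)$, which lies in $[\varepsilon,r]$ for large $n$. By Step 2, Lemma 2 and Markov's inequality, with probability at least $1-C/\Lambda-o(1)$,
$$
\sup_qD(\hat\beta_q,q)<t\qquad\text{and}\qquad \xi(t)\le\Lambda\varepsilon t^\gamma\le t^{1+\gamma}.
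$$
On this event, (8) gives
$$
\sup_q\big|\hat\beta_q-\beta_q+A_q^{-1}Z_q\big|_\infty\le C(t^{1+\gamma}+h^m)\le C\Lambda^2(\varepsilon^{1+\gamma}+h^m).
$$
Take the inner product with $p^{(v)}(x)$, whose $\ell^1$ norm is at most $Ch^{-|v|}$, and add the approximation error $Ch^{m-|v|}$. Since $\Lambda$ was arbitrary, the theorem follows. ∎

## 4. Recovering the theorem of Cattaneo, Feng and Shigida

We check (A)–(D) directly from the assumptions of [CFS], recalling the parts we use. Assumption numbers refer to their main text.

**Condition (A).** Under Assumptions 1 and 2, the cells are disjoint, have diameter at most $h$, and contain balls of radius $ch$. Boundedly many basis functions are active on each cell. Each $p_k$ is active on a connected union of boundedly many cells; let $H_k$ be its closure. Comparing volumes gives the counting bound in (A).

The density of $x$ is bounded above and below by Assumption 3(ii). Thus $P(x\in H_k)\le Ch^d$, and (2) is Assumption 2(ii). The last two bounds in (A) are Assumptions 2(iii) and 6, since $p^{(u)}(x)$ has boundedly many nonzero entries.

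**Condition (B).** The conditions on $\eta$, $\rho$ and $\mu_q$ are part of Assumptions 3 and 4. For $\theta=\mu_q(x)+s$ and $|s|\le r$, Assumption 4(iii) gives
$$
|g_q(y,\theta)-\psi_q(z)|\le C|s|^\alpha+C\,1\{y\text{ lies between }\eta(\theta)\text{ and }\eta(\mu_q(x))\}.
$$
The indicator is present only when $y$ has a bounded conditional Lebesgue density, in which case its conditional mean is at most $C|s|$. So (3) holds with $\gamma=\min(\alpha,1/2)$. The second assertion of their theorem assumes that the indicator is absent, and then (3) holds with $\gamma=\alpha$.

By Assumption 4(ii) and (iv), $\Psi(x,u;q)=E[\psi(y,u;q)\mid x]$ vanishes at $u=\eta(\mu_q(x))$ and has two uniformly bounded $u$-derivatives nearby. Moreover,
$$
w_q(x):=\partial_u\Psi\big(x,\eta(\mu_q(x));q\big)\,\eta'(\mu_q(x))^2\in[c,C].
$$
Taylor's formula for $\Psi(x,\eta(\theta);q)$, together with $\eta'(\theta)=\eta'(\mu_q(x))+O(|s|)$, gives (4). With this weight, $h^dA_q$ is their matrix $Q_{0,q}$, and $-p^{(v)\top}A_q^{-1}Z_q$ is exactly their $\mathsf L^{(v)}$.

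**Condition (C) in the main text, with $V=1$.** Assumption 4(ii) provides an envelope $\bar\psi$ for $\{\psi_q\}$ with bounded conditional $\nu$th moment, $\nu>2$. We may take $\bar\psi\ge1$. Under Assumption 5, $q$ is scalar, $\mu_q(x)$ is monotone in $q$, and the derivative of the loss has the form
$$
\psi(y,u;q)=a_11\{y\le u\}+a_21\{y\le q\}+a_3q+\tau(y,u).
$$
Here the $a_j$ are constants, and $\tau$ is Hölder in $u$ on compact sets, uniformly in $y$.

The sets $\{y\le q\}$ are nested as $q$ varies, and so are the sets $\{y\le\eta(\mu_q(x))\}$. Next consider the sets
$$
\Big\{(x,y):y\le\eta\Big(\sum_{j\in J_k}b_jp_j(x)\Big)\Big\}.
$$
For $y$ in the range of $\eta$, membership is a linear inequality in the vector $(\eta^{-1}(y),(p_j(x))_{j\in J_k})$. For other $y$, it does not depend on $b$. All three families therefore have bounded VC dimension. By the VC covering bound [VW, Theorem 2.6.4], their indicators are of type $(1,1)$. The same holds with strict inequalities.

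Fix $q_0\in\mathcal Q$. In both $\psi_q-\psi_{q_0}$ and $p_k(\psi_{b,q}-\psi_q)$, the terms without indicators form a regular family. Both classes are thus of type $(1,1)$. Adding back the single function $\psi_{q_0}$ gives (C).

**Condition (C) in the supplement, with $V=\log^dn$.** The supplement allows vector $q$ and replaces Assumption 5 by entropy assumptions. These include the following:

- $\mathcal G_2=\{\psi_q\}$ is of type $(1,\bar\psi)$.
- $\mathcal G_3=\{(\psi_{b,q}-\psi_{\beta_q,q})1_N\}$ is of type $(\log^dn,1)$. Here $|b-\beta_q|_\infty$ is at most any fixed constant, and $N$ ranges over the $\lfloor c\log n\rfloor$-step neighbourhoods of cells.
- For each $k$, $\mathcal G_5=\{p_k(\psi_q-\psi_{\beta_q,q})\}$ is of type $(1,1)$.

For large $n$, each $H_k$ lies in some such $N$, up to a null set. By (5), on $T_r$ we then have $p_k(\psi_{b,q}-\psi_q)\in p_k\mathcal G_3-\mathcal G_5$. This gives (C).

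**Condition (D) and the estimator.** Their theorem also assumes:

1. $\sup_q|\hat\beta_q-\beta_q|_\infty=o_P(1)$;
2. $\mathcal B$ contains an $\ell^\infty$ ball of fixed radius around each $\beta_q$;
3. $\log^{d+2}n=o(nh^d)$;
4. either $n^{2/\nu}\log^dn=o(nh^d)$, or $\bar\psi$ is conditionally sub-Gaussian.

By conditions 1 and 2, with probability tending to one every $\hat\beta_q$ is interior to $\mathcal B$, and hence is a local minimizer of $F_q$. Condition 3 gives $\varepsilon\to0$. The expectation $E\max_i\bar\psi(z_i)^2$ is at most $(nP\bar\psi^\nu)^{2/\nu}\le Cn^{2/\nu}$, and at most $C\log n$ in the sub-Gaussian case. So conditions 3 and 4 give (D).

Theorem 1 now applies. Since $V\le\log^dn$ and $\gamma\le1$,
$$
\varepsilon^{1+\gamma}\le\Big(\frac{\log^dn}{nh^d}\Big)^{\frac{1+\gamma}2}\log n.
$$
This proves (1) for both values of $\gamma$, under the assumptions of either the main text or the supplement. In the first case $V=1$, which gives the smaller remainder announced in Section 1.

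## 5. Convex losses need no consistency hypothesis

**Theorem 2.** *Assume (A)–(D), and let $\theta\mapsto\rho(y,\eta(\theta);q)$ be convex. With probability tending to one, every $F_q$ attains its minimum on $\mathbb R^K$. Any choice of minimizers satisfies*
$$
\sup_q|\hat\beta_q-\beta_q|_\infty=O_P(\varepsilon+h^m),
$$
*and hence the conclusion of Theorem 1.*

*Proof.* We use the method of continuity. Work on the event $U<c_0$, whose probability tends to one, and fix $q$. For $\lambda>0$, let $b_\lambda$ be the unique minimizer of
$$
F_q(b)+\tfrac\lambda2(b-\beta_q)^\top A_q(b-\beta_q).
$$
The penalty adds $\lambda A_q(b-\beta_q)$ to the score. So Step 1 gives (8) with $(1+\lambda)(b-\beta_q)$ in place of $b-\beta_q$. Since $1+\lambda\ge1$, implication (9) holds for $b_\lambda$ with the same constants. In particular, $D(b_\lambda,q)\ne c_0$ for every $\lambda$.

The subgradient inequality for $F_q$ at $\beta_q$ gives $|b_\lambda-\beta_q|_2\le C'/\lambda$, where $C'$ may depend on $q$ and the sample, but not on $\lambda$. Hence $b_\lambda\to\beta_q$ as $\lambda\to\infty$. The path $\lambda\mapsto b_\lambda$ is continuous, because it is locally bounded, limits of minimizers are minimizers, and each minimizer is unique. As $D(\beta_q,q)\le Ch^m<c_0$, it follows that $D(b_\lambda,q)<c_0$ for all $\lambda>0$.

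By (5) the path is bounded, so it has a limit point $b_0$ as $\lambda\to0$. This point minimizes $F_q$ and has $D(b_0,q)\le c_0$. The set of minimizers of $F_q$ is convex, and by (9) it contains no point with $D=c_0$. Every minimizer therefore has $D<c_0$, and so $D\le U$. Now apply (5) and $EU\le C(\varepsilon+h^m)$. ∎

For general local bases and sub-Gaussian scores, [CFS, Lemma 1] obtains consistency when $nh^{2d}/\log^{3/2}n\to\infty$ and $m>d/2$. Their Section 4.4 asks whether $nh^d\to\infty$, up to logarithms, is enough. For sup-norm consistency with convex losses, Theorem 2 shows that it is. With $V=1$, it needs only $nh^d\ge c\log^2n$, or $nh^d/\log n\to\infty$ for bounded scores such as the quantile score. For non-convex losses, consistency remains a hypothesis, as it is in Theorem 1 of [CFS].

## Appendix. Proof of the maximal inequality (6)

Put $M=\max_i\Phi(z_i)$ and $W^2=\sup_f\sum_if(z_i)^2$. We may assume $EM^2<\infty$, so that $EW^2<\infty$. Choose one member of $\mathcal F$ from each covering ball that meets $\mathcal F$. Every $f$ then has a representative $\tilde f$ with
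$$
\sum_i|f-\tilde f|(z_i)\le2M,\qquad \sum_i|f^2-\tilde f^2|(z_i)\le4M^2.
$$

Let $s_i$ be independent uniform signs. The symmetrization inequality [VW, Lemma 2.3.1] states that
$$
nE\sup_f|(P_n-P)f|\le2E\sup_f\Big|\sum_is_if(z_i)\Big|.
$$
For at most $e^L$ vectors $a\in\mathbb R^n$, the bound for a finite maximum of sub-Gaussian variables gives $E\max_a|\sum_is_ia_i|\le2\sqrt L\max_a|a|_2$. Symmetrize $\mathcal F$ and $\{f^2:f\in\mathcal F\}$, and apply this bound to the representatives, conditionally on the sample. We obtain
$$
nE\sup_f|(P_n-P)f|\le4\sqrt L\,EW+4EM,\qquad
EW^2\le n\sigma^2+4\sqrt L\,E[MW]+8EM^2.
$$
Since $4\sqrt LMW\le W^2/2+8LM^2$, the second inequality gives $EW^2\le2n\sigma^2+32L\,EM^2$. Substituting into the first proves (6). ∎
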